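# A one-sided proof of Koszul duality for gradable quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouhada, Huang and Liu proved that the Koszul functors of a Koszul algebra on a locally finite gradable quiver induce a two-parameter family of derived equivalences. We give a short, self-contained proof of their theorem, for the same functors and all parameters. We compute only one of the two composites of the functors. The other needs no computation, because one of the functors detects acyclicity.

## 1. Known results and what is new

Koszul algebras and their Koszul complexes are due to Priddy [Pr]. Beilinson, Ginzburg and Soergel [BGS, Theorem 2.12.1] proved an equivalence between suitably bounded derived categories of graded modules over dual Koszul rings. Mazorchuk, Ovsienko and Stroppel [MOS, Theorem 30] extended it to positively graded categories.

For gradable quivers, Bouhada, Huang and Liu [BHL, Theorem 5.7] obtained an equivalence for every pair of real numbers $p\ge1$, $q\ge0$. The classical bounds correspond to $(p,q)=(1,0)$. Their proof uses a generalized Acyclic Assembly Lemma, projective covers, injective envelopes, and Koszulity of both the dual and the opposite algebra. It then computes both composites of the Koszul functors $F$ and $G$.

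The shortest earlier method I know uses twisted tensor products; see [Ke], [Fl] and especially [Po, Appendix A], where a one-sided bound on the internal grading removes convergence problems. Adapted to this setting, it requires six facts:

1. $F$ is left adjoint to $G$.
2. $F$ preserves acyclicity.
3. The left Koszul complex is exact, and hence $FG\to1$ is a quasi-isomorphism.
4. $G$ preserves acyclicity.
5. The right Koszul complex is exact, that is, Koszulity is left–right symmetric.
6. $1\to GF$ is a quasi-isomorphism.

**What is new.** We remove the separate proofs of 4, 5 and 6. The filtration that proves 2 also shows, in one more sentence, that $F$ *reflects* acyclicity. Then 4 and 6 are formal, and 5 is never needed. Moreover, every $(p,q)$-condition forces the filtrations to be finite at each vertex. So we need no spectral sequence, assembly lemma, bar construction or limit argument, and the parameters enter only through a final check of inequalities.

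The individual ingredients are classical. Lemma 1 is the usual Koszul adjunction [Fl, Ke, MOS], Lemma 2 is an argument of Nakayama type, Lemma 3 goes back to [Pr] and [BGS, §2.6], and Lemma 4 uses the standard filtration by internal degree. The concluding formal argument is familiar from Quillen equivalences [Ho, §1.3]. All of these are proved below, and only basic facts about complexes, adjunctions and localization are assumed. My account of sources other than [BHL] is from memory, without a literature search.

## 2. Statement

### Algebras and modules

Let $k$ be a field, $\otimes=\otimes_k$, and $(-)^*=\operatorname{Hom}_k(-,k)$. Let $Q$ be a locally finite gradable quiver. Thus each vertex meets finitely many arrows, and the vertices have integer *heights* $|x|$ with $|y|=|x|+1$ for every arrow $x\to y$. Paths are composed from right to left.

Let $A=kQ/R$, where $R$ is generated by linear combinations of parallel paths of length two. The opposite quiver has an arrow $\alpha^!:y\to x$ for each $\alpha:x\to y$. When $|z|=|x|+2$, regard the paths $\beta\alpha$ from $x$ to $z$ and their opposites $\alpha^!\beta^!$ as dual bases, and put
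$$W_{xz}=(e_zRe_x)^\perp=(e_zAe_x)^*.$$
The *quadratic dual* $B=A^!$ is $kQ^{\rm op}$ modulo the ideal generated by all $W_{xz}$. We have
$$\sum_{\beta\alpha:\,x\to z}\beta\alpha\otimes\alpha^!\beta^!=0\quad\text{in }e_zAe_x\otimes e_xBe_z.\tag{1}$$
Indeed, $e_xBe_z=(e_zRe_x)^*$, and this tensor represents the zero composite $e_zRe_x\to e_z(kQ)e_x\to e_zAe_x$.

We use the following facts throughout. Only finitely many paths of bounded length start or end at a given vertex. For all $x,z$, the spaces $e_zAe_x$ and $e_xBe_z$ are finite dimensional. They equal $k$ if $x=z$, and vanish if $x\ne z$ and $|x|\ge|z|$.

Modules are left modules with $M=\bigoplus_xM(x)$, where $M(x)=e_xM$. Let $S_x$ be the one-dimensional module at $x$. The algebra $A$ is *Koszul* if every $S_x$ has a linear resolution, that is, an exact sequence
$$\cdots\to P_2\to P_1\to P_0=Ae_x\to S_x\to0\tag{2}$$
in which $P_n$ is a finite direct sum of modules $Ae_y$ with $|y|=|x|+n$. This agrees with [BHL]: the differentials of a minimal resolution are given by linear combinations of arrows exactly when the heights rise by one at each step.

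### The functors

Define a $B$-module $I_x$ by
$$I_x(z)=(e_xBe_z)^*,\qquad (b\varphi)(b')=\varphi(b'b).$$
An arrow $\alpha:x\to y$ gives a $B$-linear map $I_x\to I_y$, $\varphi\mapsto\varphi\alpha^!$, where $(\varphi\alpha^!)(b)=\varphi(\alpha^!b)$.

For a complex $N$ of $B$-modules and a complex $M$ of $A$-modules, put
$$(FN)^n=\bigoplus_xAe_x\otimes N^{n+|x|}(x),\qquad (GM)^n=\bigoplus_xI_x\otimes M^{n-|x|}(x).$$
For $v\in N^i(x)$ and $m\in M^i(x)$, the differentials are
$$d(a\otimes v)=a\otimes dv+(-1)^i\sum_{\alpha:\,w\to x}a\alpha\otimes\alpha^!v,\tag{3}$$
$$d(\varphi\otimes m)=\varphi\otimes dm+(-1)^i\sum_{\alpha:\,x\to y}\varphi\alpha^!\otimes\alpha m.\tag{4}$$
In each formula the two terms anticommute, and the second squares to zero by (1). Hence $d^2=0$.

On chain maps and homotopies, both functors act by $u\mapsto1\otimes u$. The formulas show that they commute with shifts and mapping cones. They are the functors $F^C$ and $G^C$ of [BHL], signs included.

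### The categories

Let $\mathcal C$ be a full subcategory of complexes that contains $0$ and is closed under shifts and cones. Write $D(\mathcal C)$ for its homotopy category localized at the quasi-isomorphisms.

Fix real numbers $p\ge1$ and $q\ge0$. Let $\mathcal N_{p,q}$ consist of the complexes $N$ of $B$-modules such that, for some constant $c$,
$$N^i(x)\ne0\ \Longrightarrow\ -q|x|-c\le i\le p|x|+c.\tag{5}$$
Let $\mathcal M_{p,q}$ consist of the complexes $M$ of $A$-modules such that, for some constant $c$,
$$M^i(x)\ne0\ \Longrightarrow\ -(q+1)|x|-c\le i\le(p-1)|x|+c.\tag{6}$$
In [BHL] the vertex $x$ of $Q^{\rm op}$ has degree $-|x|$. In their notation, therefore,
$$D(\mathcal N_{p,q})=D^{\downarrow}_{p,q}(\operatorname{Mod}A^!),\qquad D(\mathcal M_{p,q})=D^{\uparrow}_{q+1,p-1}(\operatorname{Mod}A).$$

**Theorem A** (the main theorem of [BHL]). *Let $A$ be Koszul. For all real $p\ge1$ and $q\ge0$, the functors $F$ and $G$ induce mutually quasi-inverse triangle equivalences*
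$$D^{\downarrow}_{p,q}(\operatorname{Mod}A^!)\ \rightleftarrows\ D^{\uparrow}_{q+1,p-1}(\operatorname{Mod}A).$$

Call a complex $X$ of $A$-modules or $B$-modules *grounded* if there is an $r$ with $X(x)=0$ whenever $|x|<r$. This places no condition on cohomological degrees. Both functors preserve grounded complexes, because their values at $z$ involve only vertices of height at most $|z|$. We shall deduce Theorem A from the following statement.

**Theorem B.** *Let $A$ be Koszul. Let $\mathcal N$ and $\mathcal M$ be full subcategories of grounded complexes of $B$-modules and $A$-modules respectively, containing $0$ and closed under shifts and cones. If $F\mathcal N\subseteq\mathcal M$ and $G\mathcal M\subseteq\mathcal N$, then $F$ and $G$ induce mutually quasi-inverse triangle equivalences $D(\mathcal N)\rightleftarrows D(\mathcal M)$.*

## 3. Proof

The first two lemmas do not use Koszulity.

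**Lemma 1.** *On grounded complexes, $F$ is left adjoint to $G$.*

*Proof.* Since $M$ is grounded, only finitely many $x$ contribute to $(GM)(z)$. Identify $\varphi\otimes m$ with the map $b\mapsto\varphi(b)m$. Then $(GM)^n(z)$ is the space of all linear maps $h$ on $Be_z$ that send each $e_xBe_z$ into $M^{n-|x|}(x)$. In these terms $(bh)(b')=h(b'b)$, and (4) gives
$$(dh)(e_z)=d(h(e_z))-(-1)^{n-|z|}\sum_{\alpha:\,x\to z}\alpha\,h(\alpha^!).\tag{7}$$

Put $\sigma_x=(-1)^{|x|(|x|+1)/2}$, so that $\sigma_x=(-1)^{|z|}\sigma_z$ for every arrow $x\to z$. A family $f$ of linear maps $N^n(z)\to M^{n-|z|}(z)$ defines degree-zero module maps $f^\flat:FN\to M$ and $f^\sharp:N\to GM$ by
$$f^\flat(a\otimes v)=af(v),\qquad f^\sharp(v)(b)=\sigma_xf(bv)\quad(b\in e_xBe_z).$$

An $A$-linear map out of $FN$ is determined by its values on the elements $e_z\otimes v$. A $B$-linear map $\Psi$ into $GM$ is determined by the values $\Psi(v)(e_z)$, since $\Psi(v)(b)=\Psi(bv)(e_x)$. Hence $f\mapsto f^\flat$ and $f\mapsto f^\sharp$ are natural bijections onto the two spaces of degree-zero module maps.

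For $v\in N^n(z)$, put
$$E(v)=df(v)-f(dv)-(-1)^n\sum_{\alpha:\,x\to z}\alpha f(\alpha^!v).$$
By (3) and (7),
$$(df^\flat-f^\flat d)(e_z\otimes v)=E(v),\qquad \big((df^\sharp-f^\sharp d)(v)\big)(e_z)=\sigma_zE(v).$$
So $f^\flat$ is a chain map if and only if $f^\sharp$ is. ∎

Write $\eta:1\to GF$ for the unit and $\varepsilon:FG\to1$ for the counit. Taking $f^\sharp=1_{GM}$ gives
$$\varepsilon_M(a\otimes h)=\sigma_y\,a\,h(e_y)\qquad(a\in Ae_y,\ h\in(GM)(y)).\tag{8}$$

**Lemma 2.** *A grounded complex $N$ is acyclic if and only if $FN$ is. Hence a chain map $u$ of grounded complexes is a quasi-isomorphism if and only if $Fu$ is.*

*Proof.* Fix $z$, and filter
$$(FN)(z)=\bigoplus_xe_zAe_x\otimes N(x)$$
by the sums $U_j$ of the terms with $|x|\le j$. These are subcomplexes, because the second term of (3) lowers $|x|$. The filtration is finite: $U_j=0$ for $j\ll0$, and $U_{|z|}=(FN)(z)$.

Up to reindexing, $U_j/U_{j-1}$ is a direct sum of copies of complexes $N(x)$ with $|x|=j$, and the top quotient is $N(z)$. Therefore, if $N(x)$ is acyclic whenever $|x|<|z|$, then
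$$H^n((FN)(z))\cong H^{n+|z|}(N(z))\quad\text{for all }n.$$

If $N$ is acyclic, this applies to every $z$, so $FN$ is acyclic. If not, it applies to a vertex $z$ of least height with $N(z)$ not acyclic, so $FN$ is not acyclic. The last assertion follows by taking cones. ∎

The *Koszul complex* at $x$ is
$$K_x=\bigoplus_yAe_y\otimes I_x(y),\qquad\partial(a\otimes\varphi)=\sum_\alpha a\alpha\otimes\alpha^!\varphi,$$
with the summand $y$ in homological degree $|y|-|x|$. Note that $K_z(z)=k$, and that $K_x(z)=0$ if $x\ne z$ and $|x|\ge|z|$.

**Lemma 3.** *If $A$ is Koszul, then $K_x$ resolves $S_x$. In particular, $K_x(z)$ is acyclic for $z\ne x$.*

*Proof.* Write $L_n$ for the degree $n$ term of $K_x$, and augment $L_0=Ae_x$ by $L_{-1}=S_x$. We first claim that, for $n\ge0$ and $|z|=|x|+n+1$, the sequence
$$0\to L_{n+1}(z)\to L_n(z)\to L_{n-1}(z)\tag{9}$$
is exact. Its terms are finite dimensional, and its dual is
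$$\bigoplus_{|w|=|z|-2}e_xBe_w\otimes W_{wz}\longrightarrow\bigoplus_{|y|=|z|-1}e_xBe_y\otimes e_yBe_z\longrightarrow e_xBe_z\longrightarrow0.$$
The first map sends $b\otimes\sum c_{\alpha\beta}\alpha^!\beta^!$ to $\sum c_{\alpha\beta}\,b\alpha^!\otimes\beta^!$, and the second is multiplication.

The middle term is the span of the paths from $z$ to $x$ in $Q^{\rm op}$ modulo the elements $u\rho u'$, where $\rho$ is a defining relation of $B$ and $u,u'$ are paths with $u'$ nontrivial. Dividing by the image of the first map imposes the remaining relations, those with $u'$ trivial. The quotient is thus $e_xBe_z$, which proves the claim.

We now identify $L_\bullet$ with the resolution (2) by induction. They agree through degree $0$. Suppose they have been identified through degree $n$, and let $Z=\ker(L_n\to L_{n-1})$. For $|z|=|x|+n+1$, both maps
$$L_{n+1}(z)\to Z(z)\leftarrow P_{n+1}(z)$$
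are bijective: the first by (9), and the second because (2) is exact and $P_{n+2}(z)=0$. Both $L_{n+1}$ and $P_{n+1}$ are direct sums of modules $Ae_z$ with $z$ of this height. Hence both are identified with $\bigoplus_{|z|=|x|+n+1}Ae_z\otimes Z(z)$, and both differentials become the multiplication map to $Z$. This completes the induction. ∎

**Lemma 4.** *If $A$ is Koszul and $M$ is grounded, then $\varepsilon_M$ is a quasi-isomorphism.*

*Proof.* Fix $z$. We have
$$(FGM)(z)=\bigoplus_xK_x(z)\otimes M(x).$$
For $\kappa\in K_x(z)$ and $m\in M^i(x)$, formulas (3) and (4) give
$$d(\kappa\otimes m)=\kappa\otimes dm+(-1)^{i+|x|}\partial\kappa\otimes m+(\text{terms in summands of height }|x|+1).$$
So the sums $V_j$ of the terms with $|x|\ge j$ are subcomplexes. They form a finite filtration, running from $V_{|z|}=K_z(z)\otimes M(z)$ to $V_j=(FGM)(z)$ for $j\ll0$.

Let $j<|z|$. For $|x|=j$, Lemma 3 says that $K_x(z)$ is an acyclic complex of vector spaces, so it has a contracting homotopy $t$. The maps
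$$\kappa\otimes m\mapsto(-1)^{i+j}\,t\kappa\otimes m$$
then contract $V_j/V_{j+1}$. Hence the inclusion $V_{|z|}\to(FGM)(z)$ is a quasi-isomorphism. By (8), $\varepsilon_M$ maps $V_{|z|}$ isomorphically onto $M(z)$. Thus $\varepsilon_M$ is a quasi-isomorphism at $z$. ∎

**Proof of Theorem B.** Let $u:M\to M'$ be a quasi-isomorphism in $\mathcal M$, and let $N\in\mathcal N$. The adjunction gives
$$\varepsilon_{M'}\circ F(Gu)=u\circ\varepsilon_M,\qquad\varepsilon_{FN}\circ F(\eta_N)=1_{FN}.$$
By Lemma 4, $F(Gu)$ and $F(\eta_N)$ are quasi-isomorphisms. By Lemma 2, so are $Gu$ and $\eta_N$.

Thus $G$ preserves quasi-isomorphisms, as does $F$ by Lemma 2. Both respect homotopies, shifts and cones, so they induce triangle functors between $D(\mathcal N)$ and $D(\mathcal M)$. There $\eta$ and $\varepsilon$ become natural isomorphisms $1\cong GF$ and $FG\cong1$. ∎

**Proof of Theorem A.** The categories $\mathcal N_{p,q}$ and $\mathcal M_{p,q}$ are closed under shifts and cones, as one sees by enlarging $c$. Each of (5) and (6) forces $(p+q)|x|\ge-2c$. Since $p+q>0$, their objects are grounded.

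Suppose $N$ satisfies (5) and $(FN)^n(z)\ne0$. Then $N^{n+|x|}(x)\ne0$ for some $x$ with $|x|\le|z|$, so
$$-(q+1)|x|-c\le n\le(p-1)|x|+c.$$
Since $q+1\ge0$ and $p-1\ge0$, we may replace $|x|$ by $|z|$. Thus $FN$ satisfies (6).

Suppose $M$ satisfies (6) and $(GM)^n(z)\ne0$. Then $M^{n-|x|}(x)\ne0$ for some $x$ with $|x|\le|z|$, so
$$-q|x|-c\le n\le p|x|+c.$$
Since $p,q\ge0$, we may again replace $|x|$ by $|z|$. Thus $GM$ satisfies (5), and Theorem B applies. ∎

## 4. The bounded equivalences

Theorem B also gives the companion result [BHL, Theorem 5.8]. Write $\operatorname{Mod}^b$ for the modules supported at finitely many vertices, and $\operatorname{mod}^b$ for the finite-dimensional modules.

**Corollary.** *Let $A$ be Koszul. Suppose that either*

- *(a) all $Ae_x$ and $e_xB$ are finite dimensional, or*
- *(b) all $e_xA$ and $Be_x$ are finite dimensional.*

*Then there are triangle equivalences*
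$$D^b(\operatorname{Mod}^bB)\simeq D^b(\operatorname{Mod}^bA),\qquad D^b(\operatorname{mod}^bB)\simeq D^b(\operatorname{mod}^bA).$$

*Proof.* In case (a), all $Ae_x$ and $I_x$ are finite dimensional. So $F$ and $G$ preserve bounded complexes of finitely supported modules, and also bounded complexes of finite-dimensional modules. Such complexes are grounded, and Theorem B applies.

Case (b) is case (a) for $B$, with heights $-|x|$ and $B^!=A$, once we know that $B$ is Koszul. The Koszul complex of $B$ at $z$, evaluated at $x$, is
$$\bigoplus_ye_xBe_y\otimes(e_zAe_y)^*.$$
It is dual to $K_x(z)$ under the pairing $\langle b\otimes\psi,\,a\otimes\varphi\rangle=\psi(a)\varphi(b)$, since applying the differential on either side gives $\sum_\alpha\psi(a\alpha)\varphi(b\alpha^!)$. By Lemma 3 it is acyclic for $x\ne z$, and for $x=z$ it is $k$ in degree $0$. So the Koszul complexes of $B$ are linear resolutions of its simple modules. ∎

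By König's lemma, (a) holds if no infinite path in $Q$ starts at a vertex, and (b) holds if none ends at a vertex. This recovers [BHL, Corollary 5.9].
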